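\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\finish}{\hfill$\Box$\par\medskip}
\begin{document}
\title{A short proof of the Liouville type theorem of Li and Li for conformally invariant fully nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Throughout, $n\ge 3$. We write ${\cal S}^{n\times n}$ for the space of real symmetric $n\times n$ matrices, ${\cal S}^{n\times n}_+$ for the positive definite ones, $O(n)$ for the orthogonal group and $I$ for the identity. The conformal Hessian of a positive $C^2$ function $u$ is
\[
A^u=-\frac{2}{n-2}u^{-\frac{n+2}{n-2}}\nabla^2u
+\frac{2n}{(n-2)^2}u^{-\frac{2n}{n-2}}\nabla u\otimes\nabla u
-\frac{2}{(n-2)^2}u^{-\frac{2n}{n-2}}|\nabla u|^2I.
\]

The data are an open set $U\subset{\cal S}^{n\times n}$ and a function $F\in C^1(U)$, with first derivatives $F_{ij}=\partial F/\partial M_{ij}$, subject to
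\begin{align}
&O^{-1}UO=U &&\text{for } O\in O(n),\label{U1}\\
&U\cap\{M+tN\ |\ t>0\}\ \text{is convex} &&\text{for } M\in{\cal S}^{n\times n},\ N\in{\cal S}^{n\times n}_+,\label{U2}\\
&F(O^{-1}MO)=F(M) &&\text{for } M\in U,\ O\in O(n),\label{F1}\\
&(F_{ij}(M))>0 &&\text{for } M\in U.\label{F2}
\end{align}
The equation under study is
\begin{equation}
F(A^u)=u^{p-\frac{n+2}{n-2}},\qquad A^u\in U,\qquad u>0\qquad\text{in }\R^n.
\label{eq}
\end{equation}

The purpose of this note is to give a short proof of the following theorem of Aobing Li and YanYan Li.

\begin{thm}[\cite{LL3,LL4}]\label{main}
Suppose that {\rm(\ref{U1})--(\ref{F2})} hold and that $-\infty<p\le\frac{n+2}{n-2}$. If $u\in C^2(\R^n)$ is a nonconstant solution of {\rm(\ref{eq})} with $\Delta u\le0$, then $p=\frac{n+2}{n-2}$ and
\begin{equation}
u(x)\equiv\Big(\frac{a}{1+b^2|x-\bar x|^2}\Big)^{\frac{n-2}{2}},
\label{bubble}
\end{equation}
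where $\bar x\in\R^n$, $a,b>0$, $2b^2a^{-2}I\in U$ and $F(2b^2a^{-2}I)=1$.
\end{thm}

\begin{rem}
Superharmonicity enters only through Lemma \ref{mean}, which is needed only for large radii. It is therefore enough to assume $\Delta u\le 0$ outside some ball.
\end{rem}

When $F$ is the trace, the theorem goes back to Obata \cite{O}, Gidas, Ni and Nirenberg \cite{GNN} and Caffarelli, Gidas and Spruck \cite{CGS} for the critical exponent, and to Gidas and Spruck \cite{GS} below it. The $\sigma_k$ equations were treated by Viaclovsky \cite{V}, Chang, Gursky and Yang \cite{CGY} and Li and Li \cite{LL1}. The general critical case was settled in \cite{LL2}. A shorter proof, covering all $p$, was given in \cite{LL3} and published in Section 4 of \cite{LL4}. The later proofs and extensions in \cite{Li,LN,LNW,CLL} also combine moving spheres with an analysis of an isolated singularity.

The closest argument to ours is that of \cite{LL3}, which uses the method of moving spheres of Li and Zhu \cite{LZhu} and Li and Zhang \cite{LZ}. One lemma starts the spheres. A continuation argument, based on the strong maximum principle and the Hopf lemma, shows that they can be stopped only at infinity. If they never stop, a calculus lemma applies. If they do, a second inversion brings infinity to the origin, where a lemma on superharmonic functions in a punctured ball is applied.

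We work instead with the secant lines of $v=u^{-2/(n-2)}$ along rays. Their intercepts form a continuous function that does not depend on the choice of a sphere, and we examine a single extremal point of the set where this function is nonpositive. This takes the place of both the starting and the continuation arguments, and of the strong maximum principle for the nonlinear equation. The theorem then follows by averaging one inequality over large spheres. The calculus lemma, the second inversion and the lemma on punctured balls are not needed, and all exponents $p$ are handled together.

Several ideas are borrowed. The substitution $v=u^{-2/(n-2)}$ is standard. Lemma \ref{secant} is still proved by reflection in a sphere, and it expresses the same inequality that moving spheres produce in \cite{LL3}. The use of (\ref{U2}) to linearize near a contact point comes from \cite{LL1}. That averaging a superharmonic function rules out two different slopes at infinity is the key insight of \cite{LL2}, and our last step is a direct, global form of it. Extending a two-point quotient to the diagonal is a familiar device in curvature flows; see \cite{ALM}.

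Apart from elementary facts about harmonic functions, the only result we quote is the classical boundary point lemma.

\begin{lem}[Hopf; {\cite[Lemma 3.4]{GT}}]\label{hopf}
Let $B$ be an open ball, and let $a_{ij},b_i,c$ be continuous on $\overline B$, with $(a_{ij})>0$ on $\overline B$. Suppose that $h\in C^2(\overline B)$ satisfies
\[
h>0,\qquad a_{ij}\partial_{ij}h+b_i\partial_ih+ch\le0\qquad\text{in }B.
\]
If $h(y_0)=0$ at some $y_0\in\partial B$, then $\nabla h(y_0)\ne0$.
\end{lem}

No sign condition on $c$ is required, since $c$ may be replaced by $\min(c,0)$.

\bigskip

\noindent{\bf Proof of Theorem \ref{main}.}\ Put
\[
v=u^{-\frac2{n-2}},\qquad q=\frac{n+2-(n-2)p}{2}\ge0,\qquad
\beta=\limsup_{|y|\to\infty}\frac{v(y)}{|y|^2}.
\]
By the chain rule, $A^u=A[v]:=v\nabla^2v-\frac12|\nabla v|^2I$. Thus (\ref{eq}) reads
\begin{equation}
F(A[v])=v^q,\qquad A[v]\in U,\qquad v>0\qquad\text{in }\R^n.
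\label{eqv}
\end{equation}
We shall show that $v-\beta|y|^2$ is affine. Let $m_R(f)$ denote the mean value of $f$ over the sphere $|y|=R$.

\begin{lem}\label{mean}
For every $R>0$ we have $\beta R^2\le m_R(v)$. In particular $\beta<\infty$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{mean}.}\ Let $g$ be the harmonic function in $|y|<R$ with the same boundary values as $u$. Its Kelvin transform is harmonic in $|y|>R$, equals $u$ on $|y|=R$, and tends to $0$ at infinity. Since $u$ is positive and superharmonic, the minimum principle gives
\[
u(y)\ge (R/|y|)^{n-2}\,g(R^2y/|y|^2)\qquad\text{for }|y|\ge R.
\]
By the mean value property and Jensen's inequality,
\[
\liminf_{|y|\to\infty}|y|^{n-2}u(y)\ge R^{n-2}g(0)=R^{n-2}m_R(u)\ge R^{n-2}m_R(v)^{-\frac{n-2}2}.
\]
Now raise both ends to the power $-\frac2{n-2}$.\finish

Next we verify the well known conformal invariance. For $\lambda>0$, $y\neq0$ and a function $f$, write
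\[
y^*=\frac{\lambda^2y}{|y|^2},\qquad f_\lambda(y)=\frac{|y|^2}{\lambda^2}f(y^*).
\]

\begin{lem}\label{inv}
For $|y|\ge\lambda$ we have $A[v_\lambda](y)\in U$ and $F(A[v_\lambda](y))\le v_\lambda(y)^q$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{inv}.}\ Fix $y$ and write $v=\ell+r$, where $\ell(z)=c+\xi\cdot z$ is tangent to $v$ at $y^*$. Then $\ell_\lambda(z)=c\lambda^{-2}|z|^2+\xi\cdot z$, so $A[\ell_\lambda]\equiv-\frac12|\xi|^2I$. The inversion has differential $\lambda^2|y|^{-2}Q$ at $y$, where $Q=I-2|y|^{-2}y\otimes y$ is symmetric and orthogonal. As $r$ and $\nabla r$ vanish at $y^*$, both $r_\lambda$ and $\nabla r_\lambda$ vanish at $y$, and $\nabla^2r_\lambda(y)=\lambda^2|y|^{-2}Q\,\nabla^2v(y^*)\,Q$. Hence
\[
A[v_\lambda](y)=-\tfrac12|\xi|^2I+v_\lambda(y)\nabla^2r_\lambda(y)=Q\,A[v](y^*)\,Q.
\]
By (\ref{U1}), (\ref{F1}) and (\ref{eqv}), this matrix lies in $U$, and $F$ takes the value $v(y^*)^q$ there. Finally $v(y^*)\le v_\lambda(y)$ and $q\ge0$.\finish

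For $x\in\R^n$, a unit vector $e$ and $0\le s\le t$, define
\[
H_x(s,t,e)=v(x+se)-s\int_0^1\partial_ev\big(x+(s+\theta(t-s))e\big)\,d\theta .
\]
This is a continuous function of $(s,t,e)$, and
\begin{equation}
H_x(s,t,e)=\frac{t\,v(x+se)-s\,v(x+te)}{t-s}\qquad\text{for }s<t.
\label{H}
\end{equation}
It is the value at $r=0$ of the secant line of $r\mapsto v(x+re)$ through $r=s$ and $r=t$, or of the tangent line when $s=t$.

\begin{lem}\label{secant}
If $\beta st<v(x)$, then $H_x(s,t,e)>0$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{secant}.}\ Translations change neither (\ref{eqv}) nor $\beta$, so we take $x=0$ and write $H=H_0$. If the lemma fails, there is $\mu\ge0$ with $\beta\mu<v(0)$ for which the closed set
\[
Z=\{(s,t,e)\ |\ 0\le s\le t,\ |e|=1,\ st\le\mu,\ H(s,t,e)\le0\}
\]
is nonempty. This set is compact. Indeed, if $t\to\infty$ along a sequence in $Z$, then $s\to0$, and (\ref{H}) gives $v(se)\le\mu\,v(te)/t^2$. In the limit $v(0)\le\mu\beta$, which is false. Also $s>0$ on $Z$, because $H(0,t,e)=v(0)>0$.

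Let $\lambda^2>0$ be the minimum of $st$ on $Z$. Among the minimizers choose one, $(s_0,t_0,e_0)$, with $t_0$ as large as possible, and put $y_0=t_0e_0$. Note that $t_0\ge\lambda$. We have $H>0$ where $st<\lambda^2$, hence $H\ge0$ where $st=\lambda^2$. In particular $H(s_0,t_0,e_0)=0$. By the choice of $t_0$, we have $H>0$ where $st=\lambda^2$ and $t>t_0$.

Let $h=v_\lambda-v$. By (\ref{H}), and since $h=0$ on $|y|=\lambda$,
\begin{equation}
h(y)=\Big(\frac{|y|^2}{\lambda^2}-1\Big)\,H\Big(\frac{\lambda^2}{|y|},\,|y|,\,\frac y{|y|}\Big)\qquad\text{for }|y|\ge\lambda.
\label{factor}
\end{equation}
Thus $h\ge0$ for $|y|\ge\lambda$, and
\begin{equation}
h>0\ \text{ for }|y|>t_0,\qquad h(y_0)=0,\qquad\nabla h(y_0)=0.
\label{contact}
\end{equation}
The gradient vanishes because $y_0$ is an interior minimum if $t_0>\lambda$, while both factors in (\ref{factor}) vanish at $y_0$ if $t_0=\lambda$. We show that (\ref{contact}) contradicts Lemma \ref{hopf}.

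Set $M_\theta=(1-\theta)A[v]+\theta A[v_\lambda]$ for $0\le\theta\le1$. Then
\begin{equation}
M_1-M_0=v\nabla^2h-\tfrac12\big(\nabla(v_\lambda+v)\cdot\nabla h\big)I+h\nabla^2v_\lambda.
\label{diff}
\end{equation}
As $h\ge0$ on the half space $(y-y_0)\cdot e_0\ge0$, (\ref{contact}) implies $\nabla^2h(y_0)\ge0$. Hence $M_1(y_0)\ge M_0(y_0)$. For small $\epsilon>0$, the matrices
\[
M_0(y_0)-\theta\epsilon I\qquad\text{and}\qquad M_1(y_0)+(1-\theta)\epsilon I
\]
lie in $U$ and have a positive definite difference. By (\ref{U2}), $U$ contains their convex combination with weights $1-\theta$ and $\theta$, which is $M_\theta(y_0)$. Since $U$ is open and $[0,1]$ is compact, there is a small ball $B\subset\{|y|>t_0\}$ with $y_0\in\partial B$ such that $M_\theta(y)\in U$ for all $y\in\overline B$ and $\theta\in[0,1]$.

By (\ref{F2}), the matrix $a_{ij}=\int_0^1F_{ij}(M_\theta)\,d\theta$ is continuous and positive definite on $\overline B$. By (\ref{eqv}) and Lemma \ref{inv},
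\[
a_{ij}(M_1-M_0)_{ij}=F(M_1)-F(M_0)\le v_\lambda^q-v^q
=h\int_0^1q\,(v+\theta h)^{q-1}d\theta\qquad\text{in }B.
\]
Inserting (\ref{diff}) and dividing by $v$, we obtain $a_{ij}\partial_{ij}h+b_i\partial_ih+ch\le0$ in $B$, with $b_i$ and $c$ continuous on $\overline B$. Lemma \ref{hopf} now gives $\nabla h(y_0)\ne0$, contrary to (\ref{contact}).\finish

We return to the theorem. If $\beta=0$, Lemma \ref{secant} with $s=t$ and $x=y-te$ gives $v(y)>t\,\partial_ev(y)$ for all $y$, $e$ and $t\ge0$. This forces $\nabla v\equiv0$. Since $u$ is not constant, we have $\beta>0$.

Put $w(y)=v(y)-\beta|y|^2$ and fix $x\in\R^n$. For large $t$ let $s=v(x)/(\beta t)$, so that $s<t$. Lemma \ref{secant} and continuity give $H_x(s,t,e)\ge0$, that is, $v(x+te)/t\le v(x+se)/s$. Now
\[
\frac{v(x+re)}{r}=\frac{w(x+re)-w(x)}{r}+\Big(\frac{v(x)}r+\beta r+2\beta\,x\cdot e\Big),
\]
and the bracket has the same value at $r=s$ as at $r=t$. Therefore
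\[
\frac{w(x+te)-w(x)}{t}\le\frac{w(x+se)-w(x)}{s}.
\]
As $t\to\infty$, the right side tends to $\nabla w(x)\cdot e$ uniformly in $e$. Hence, for each fixed $x$,
\begin{equation}
w(y)\le\nabla w(x)\cdot y+o(|y|)\qquad\text{as }|y|\to\infty.
\label{slope}
\end{equation}

Let $\xi$ and $\eta$ be any two values of $\nabla w$. Taking the smaller of the two bounds (\ref{slope}), we get
\[
w(y)\le\tfrac12(\xi+\eta)\cdot y-\tfrac12|(\xi-\eta)\cdot y|+o(|y|).
\]
Average this over $|y|=R$. By Lemma \ref{mean},
\[
0\le m_R(w)\le-c_n|\xi-\eta|\,R+o(R),
\]
where $c_n>0$ depends only on $n$. So $\xi=\eta$, and $w$ is affine.

Consequently $v(y)=\beta|y-\bar x|^2+d$ for some $\bar x\in\R^n$, with $d=v(\bar x)>0$. This is (\ref{bubble}) with $a=1/d$ and $b=\sqrt{\beta/d}$, and $A[v]\equiv2\beta d\,I=2b^2a^{-2}I$. By (\ref{eqv}), this matrix lies in $U$ and $v^q\equiv F(2b^2a^{-2}I)$. Since $v$ is not constant, $q=0$. Thus $p=\frac{n+2}{n-2}$ and $F(2b^2a^{-2}I)=1$, which proves Theorem \ref{main}.\finish

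\begin{thebibliography}{99}

\bibitem{ALM} B. Andrews, M. Langford and J. McCoy, Non-collapsing in fully non-linear curvature flows, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 23--32.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CGY} S.-Y. A. Chang, M. Gursky and P. Yang, An a priori estimate for a fully nonlinear equation on four-manifolds, J. Anal. Math. 87 (2002), 151--186.

\bibitem{CLL} B.Z. Chu, Y.Y. Li and Z. Li, Liouville theorems for conformally invariant fully nonlinear equations. I, arXiv:2311.07542.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{GS} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981), 525--598.

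\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{LL1} A. Li and Y.Y. Li, On some conformally invariant fully nonlinear equations, Comm. Pure Appl. Math. 56 (2003), 1416--1464.

\bibitem{LL2} A. Li and Y.Y. Li, A general Liouville type theorem for some conformally invariant fully nonlinear equations, arXiv:math/0301239.

\bibitem{LL3} A. Li and Y.Y. Li, Further results on Liouville type theorems for some conformally invariant fully nonlinear equations, arXiv preprint, January 2003.

\bibitem{LL4} A. Li and Y.Y. Li, On some conformally invariant fully nonlinear equations, II. Liouville, Harnack and Yamabe, Acta Math. 195 (2005), 117--154.

\bibitem{Li} Y.Y. Li, Conformally invariant fully nonlinear elliptic equations and isolated singularities, J. Funct. Anal. 233 (2006), 380--425.

\bibitem{LN} Y.Y. Li and L. Nguyen, Symmetry, quantitative Liouville theorems and analysis of large solutions of conformally invariant fully nonlinear elliptic equations, arXiv:1604.06039.

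\bibitem{LNW} Y.Y. Li, L. Nguyen and B. Wang, Towards a Liouville theorem for continuous viscosity solutions to fully nonlinear elliptic equations in conformal geometry, arXiv:1901.03646.

\bibitem{LZ} Y.Y. Li and L. Zhang, Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations, J. Anal. Math. 90 (2003), 27--87.

\bibitem{LZhu} Y.Y. Li and M. Zhu, Uniqueness theorems through the method of moving spheres, Duke Math. J. 80 (1995), 383--417.

\bibitem{O} M. Obata, The conjectures on conformal transformations of Riemannian manifolds, J. Differential Geom. 6 (1971), 247--258.

\bibitem{V} J. Viaclovsky, Conformal geometry, contact geometry, and the calculus of variations, Duke Math. J. 101 (2000), 283--316.

\end{thebibliography}
\end{document}
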